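\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Eq}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\textbf{Classification of traveling fronts for reaction-diffusion equations in cylinders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all positive traveling waves that invade the zero equilibrium of a scalar reaction-diffusion equation in a cylinder. Nothing is assumed about the wave behind the front, and the equilibria may be degenerate. Every such wave is monotone and is determined, up to translation, by its speed and its limit. A variational condition is necessary and sufficient for a given speed and limit to occur. When zero is linearly unstable, this gives the exact number of fronts at every speed and replaces the uniqueness threshold of Gordon, Muratov and Novaga by the optimal one. We also prove that solutions with the decay of a supercritical front converge to a front, even at speeds where there are several.
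\end{abstract}

\section{Introduction}

When one equilibrium of a reaction-diffusion equation is invaded, several others may compete to replace it. A basic model for this situation is
\begin{equation}\label{pde}
u_t=\Delta u+f(u,y),\qquad x=(y,z)\in\Sigma=\Omega\times\R .
\end{equation}
Here $\Omega\subset\R^{n-1}$ is a bounded domain of class $C^2$; the case $n=1$, where $\Omega$ is a point, is allowed. The components of $\partial\Omega$ are divided into two groups $\partial\Omega_\pm$ and $\partial\Omega_0$, either of which may be empty, and
\begin{equation}\label{bc}
u=0\ \text{ on }\partial\Omega_\pm\times\R,\qquad
\partial u/\partial\mathbf n=0\ \text{ on }\partial\Omega_0\times\R .
\end{equation}
The profile of a wave traveling with speed $c>0$ satisfies
\begin{equation}\label{trav}
\Delta u+cu_z+f(u,y)=0 .
\end{equation}
Solutions will always take values in $[0,1]$ and obey \eqref{bc}. By a \emph{front} we mean any solution $u\not\equiv0$ of \eqref{trav} in $\Sigma$ that tends to zero uniformly as $z\to+\infty$. We require neither monotonicity nor any condition at $z=-\infty$.

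Existence, monotonicity and uniqueness of fronts lying between two prescribed equilibria were studied by Berestycki and Nirenberg \cite{BN92} and by Vega \cite{V1,V2}. If zero is linearly unstable, their work provides fronts connecting it to the smallest positive equilibrium $v_1$ for all speeds $c\ge c_1^*$. Gordon, Muratov and Novaga \cite{GMN} asked how many fronts there are when the limit is left free. They constructed a minimizing front for each $c$ above a critical speed $c^*$ and gave sufficient conditions for a second front to exist. They also proved uniqueness and stability for $c>c^\sharp$, where $c^\sharp$ is a convexity threshold determined by $\max_u f_u(u,y)$. The general multiplicity problem was left open there, and we know of no later improvement.

In one dimension such questions can be studied in the phase plane \cite{FM}. The comparison of speeds across intermediate equilibria in \cite{FM} led to the theory of propagating terraces \cite{DGM,GM,GR,P}, and to sufficient conditions for the existence of multistable fronts in cylinders \cite{HO}. Our existence criterion is a comparison of this kind.

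The purpose of this paper is to solve the multiplicity problem for all speeds. We show that the fronts of speed $c$ correspond bijectively to a finite set of equilibria, and we describe this set by variational inequalities. The classification needs no assumption on the stability of zero, so it also covers bistable, ignition and degenerate monostable nonlinearities. In the setting of \cite{GMN} it gives the optimal range of speeds for uniqueness.

Monotonicity is proved by moving planes. Reflection in the presence of a drift of one sign goes back to \cite{GNN,BN88}; the point here is that the energy identity supplies all the information needed at $z=-\infty$. Uniqueness is proved by the sliding method \cite{BN91,BN92}, combined with a weighted maximum principle that remains valid at degenerate equilibria. The existence criterion uses the exponentially weighted functionals of \cite{H,LMN,MN,GMN} and the classical idea of a field of extremals, here formed by the translates of a front.

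Section \ref{s:main} contains the hypotheses and the results. Section \ref{s:far} describes solutions for large $z$, and Section \ref{s:mono} proves monotonicity and uniqueness for a given limit. The existence criterion is shown to be necessary in Section \ref{s:var} and sufficient in Section \ref{s:exist}. In Section \ref{s:count} we count the fronts, and in Section \ref{s:conv} we study the initial value problem.

\section{Preliminaries and main results}\label{s:main}

As in \cite{GMN}, we assume throughout:
\begin{enumerate}
\item[(H1)] $f(0,y)=0$ and $f(1,y)\le0$ for all $y\in\overline\Omega$.
\item[(H2)] $f,f_u\in C^{0,\gamma}([0,1]\times\overline\Omega)$ for some $\gamma\in(0,1)$.
\end{enumerate}
Let $\Eq$ be the set of equilibria, that is, of $z$-independent solutions of \eqref{trav}. It is compact in $C^1(\overline\Omega)$ and has a largest element $\bar v$. We write $p<v$ if $p\le v$ and $p\not\equiv v$. Equilibria are critical points of
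\[
E[\phi]=\int_\Omega\Big(\tfrac12|\nabla_y\phi|^2+V(\phi,y)\Big)dy,\qquad V(u,y)=-\int_0^uf(s,y)\,ds .
\]
All trial functions are understood to vanish on the Dirichlet part of the boundary.

For $p\in\Eq$, let $\nu(p)$ be the principal eigenvalue of $-\Delta_y-f_u(p,y)$ with the conditions \eqref{bc}. For $p=0$ we denote the eigenvalues by $\nu_0<\nu_1\le\dots$ and the $L^2$-orthonormal eigenfunctions by $\psi_k$, with $\psi_0>0$. We put
\[
\lambda_\pm(\nu)=\tfrac12\big(c\pm\sqrt{c^2+4\nu}\big),\qquad \lambda_\pm=\lambda_\pm(\nu_0).
\]

\begin{theorem}\label{t:rigid}
Assume (H1) and (H2).
\begin{enumerate}
\item[(i)] Every front satisfies $u_z<0$ in $\Sigma$. As $z\to-\infty$ it converges in $C^1(\overline\Omega)$ to an equilibrium $v>0$, called its \emph{limit}, and $E[v]<0$, $\nu(v)\ge0$.
\item[(ii)] Two fronts with the same speed and the same limit are translates of each other.
\item[(iii)] For each $\underline c>0$, only finitely many equilibria are limits of fronts with speeds $c\ge\underline c$.
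\end{enumerate}
\end{theorem}

It remains to decide which speeds and limits occur. Let $L^2_c$ and $H^1_c$ be the Lebesgue and Sobolev spaces on $\Sigma$ with weight $e^{cz}$, and let $\|\cdot\|_c$ be the norm of $L^2_c$. For $p\in\Eq$ and $v\in\Eq\cup\{1\}$ with $p\le v$, set
\[
\A_c(p,v)=\{h\in H^1_c:\ 0\le h\le v-p\}.
\]
Following the variational characterization of propagation speeds in \cite{LMN,MN}, we define $c(p,v)\ge0$ by
\begin{equation}\label{speed}
c(p,v)^2=\sup_{g\in\A_1(p,v)\setminus\{0\}}
\frac{2\int_\R e^z\big(E[p]-E[p+g(\cdot,z)]\big)\,dz}{\int_\Sigma e^zg_z^2\,dx},
\end{equation}
with $c(p,v)=0$ if $p=v$ or the supremum is negative. We distinguish two degrees of instability of zero:
\begin{enumerate}
\item[(U)] $\nu_0<0$.
\item[(U$_0$)] For every $\ep>0$ there is $\phi\in H^1(\Omega)$ with $0\le\phi\le\ep\psi_0$ and $E[\phi]<0$.
\end{enumerate}
Clearly (U) implies (U$_0$).

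\begin{theorem}\label{t:exist}
Assume (H1) and (H2), and let $c>0$ and $0<v\in\Eq$. A front with speed $c$ and limit $v$ exists if and only if both of the following hold:
\begin{enumerate}
\item[(C1)] $c<c(p,v)$ for every equilibrium $p$ with $0<p<v$;
\item[(C2)] $c\ge c(0,v)$ if (U$_0$) holds, and $c=c(0,v)$ if it does not.
\end{enumerate}
\end{theorem}

We now turn to the setting of \cite{GMN}, where (U) is assumed. Zero is then isolated in $\Eq$, and there is a smallest positive equilibrium $v_1$. Put
\[
c_0=2\sqrt{-\nu_0},\qquad c_1^*=c(0,v_1),\qquad c^*=c(0,1),\qquad c^\dag=c(v_1,1).
\]
By \eqref{sign} below, these are the speeds $c_0$, $c_1^*$, $c^*$ and $c^\dag_{v_1}$ of \cite{GMN}. Let $N(c)$ be the number of fronts with speed $c$, up to translation, and let
\[
c_+(v)=\inf\{c(p,v):\ p\in\Eq,\ 0<p<v\},\qquad\inf\emptyset=+\infty .
\]

\begin{theorem}\label{t:count}
Assume (H1), (H2) and (U). Only finitely many of the intervals $[c(0,v),c_+(v))$, $0<v\in\Eq$, are non-empty, and for every $c>0$
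\begin{equation}\label{count}
N(c)=\#\{v\in\Eq:\ v>0,\ \ c(0,v)\le c<c_+(v)\}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $N(c)\ge1$ if and only if $c\ge c_1^*$, and $N(c)=1$ for all $c\ge\max\{c_1^*,c^\dag\}$.
\item[(ii)] If $c^\dag>c_1^*$, then $c^*<c^\dag$, and $N(c)\ge2$ for all $c\in[c^*,c^\dag)$.
\item[(iii)] For $c\ge c^*$, one of the fronts has a limit that lies above the limits of all the others. For $c>c^*$ this front is the minimizer of \cite[Theorem 1]{GMN}.
\end{enumerate}
\end{theorem}

Thus $\max\{c_1^*,c^\dag\}$ is the optimal uniqueness threshold for every $f$, and uniqueness holds at the threshold itself. It never exceeds $c^\sharp=2\sqrt{-\hat\nu_0}$, where $\hat\nu_0$ is the principal eigenvalue of $-\Delta_y-\max_sf_u(s,y)$, because $c(p,v)\le c^\sharp$ by \eqref{speed} and \eqref{poincare}. Part (iii) also shows that, up to translation, the minimizer of \cite{GMN} does not depend on the auxiliary function used to define it.

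Our last result concerns the initial value problem at every supercritical speed.

\begin{theorem}\label{t:conv}
Assume (H1), (H2) and (U), and let $c>c^*$. Let $u$ solve \eqref{pde} with a measurable initial datum $0\le u_0\le1$ such that, for some $A>0$,
\[
e^{\lambda_-z}u_0(\cdot,z)\to A\psi_0\quad\text{uniformly as }z\to+\infty .
\]
Then $u(y,z+ct,t)$ converges as $t\to\infty$ to a front $U$ with speed $c$, uniformly on $\Omega\times[-R,\infty)$ for every $R$, and $e^{\lambda_-z}U(\cdot,z)\to A\psi_0$ as $z\to+\infty$.
\end{theorem}

Consequently, for $c>c^*$ all these solutions converge to the same front if and only if $c\ge c^\dag$. In contrast with \cite[Theorem 3]{GMN}, which requires $c>c^\sharp$, we do not obtain a rate of convergence.

\paragraph{Standard facts.}
Solutions of \eqref{trav}, their differences and their $z$-derivatives satisfy \eqref{bc} and a linear equation
\begin{equation}\label{lin}
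\Delta w+cw_z+q(x)w=0
\end{equation}
with $q$ bounded and continuous. We use the following facts, for which see \cite{GT,S}.

(F1) For $\alpha\in(0,1)$, solutions of \eqref{lin} satisfy
\[
\|w\|_{C^{1,\alpha}(\overline\Omega\times[z-1,z+1])}\le C\|w\|_{L^2(\Omega\times(z-2,z+2))}.
\]

(F2) By Hopf's lemma, $|\phi|\le C\|\phi\|_{C^1}\psi_0$ if $\phi$ vanishes on $\partial\Omega_\pm$. Write $\phi\gg0$ if $\phi\ge\delta\psi_0$ for some $\delta>0$. If $w\ge0$, $w\not\equiv0$ is a supersolution of \eqref{lin}, \eqref{bc} in $\Omega\times I$, with $I$ an open interval, then $w(\cdot,z)\gg0$ locally uniformly in $z\in I$. If $w$ is also $C^1$ up to the right endpoint $\mu$ of $I$ and vanishes there, then $-w_z(\cdot,\mu)\gg0$. The last claim follows by comparison near $z=\mu$ with $\delta\psi_0(y)(e^{K(\mu-z)}-1)$ for large $K$.

(F3) If $u$ solves \eqref{trav}, then
\begin{equation}\label{ham}
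H(z)=\frac12\int_\Omega u_z^2\,dy-E[u(\cdot,z)]\quad\text{satisfies}\quad H'(z)=-c\int_\Omega u_z^2\,dy .
\end{equation}
Since $H$ is bounded near each infinite end, all limits of translates of $u$ towards that end are equilibria. For a front, $H(+\infty)=0$ and $H>0$.

(F4) A minimizer of the energy among functions confined between an ordered subsolution and supersolution solves the Euler--Lagrange equation \cite[Theorem I.2.4]{S}. This applies to $E$ and to the weighted energies below.

Finally, we recall the Poincar\'e inequality \cite[Lemma 2.1]{LMN}:
\begin{equation}\label{poincare}
\int_\Sigma e^{cz}h_z^2\,dx\ge\frac{c^2}4\|h\|_c^2,\qquad h\in H^1_c .
\end{equation}

\section{Behavior far ahead of the front}\label{s:far}

In this section we obtain the information at $z=+\infty$ that is needed to start moving planes and sliding. Related decay estimates appear in \cite{BN92,V1,GMN}.

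\begin{proposition}\label{p:far}
(i) Every front satisfies $u_z<0$ for all large $z$.

(ii) Let $u,\tilde u$ be fronts with the same speed. For all $\tau\in\R$, with at most one exception, $u(y,z)-\tilde u(y,z+\tau)$ has a constant strict sign for $y\in\Omega$ and all large $z$.
\end{proposition}

The proof rests on two lemmas. In both, $w$ is a bounded solution of \eqref{lin} in $\Sigma$, we write $m(z)=\|w(\cdot,z)\|_\infty$, and we assume that
\[
\ep(z):=\|q(\cdot,z)-f_u(0,\cdot)\|_\infty\to0\quad\text{as }z\to+\infty .
\]

\begin{lemma}\label{l:pos}
Let $w>0$ and $a(z)=\int_\Omega w\psi_0\,dy$. Then $c^2+4\nu_0\ge0$, and there is $\lambda\in\{\lambda_-,\lambda_+\}$ such that, as $s\to+\infty$,
\begin{equation}\label{blow}
\frac{a'(s)}{a(s)}\to-\lambda,\qquad
\frac{w(y,z+s)}{a(s)}\to\psi_0(y)e^{-\lambda z}\quad\text{in }C^1_{\rm loc}(\overline\Sigma).
\end{equation}
If $\ep$ decays exponentially, then $w/(z^ke^{-\lambda z}\psi_0)$ tends uniformly to a positive constant as $z\to+\infty$. Here $k\in\{0,1\}$, and $k=0$ if $\lambda_-\ne\lambda_+$.
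\end{lemma}

\begin{proof}
Testing \eqref{lin} with $\psi_0$ gives $a''+ca'=(\nu_0+\theta(z))a$ with $|\theta|\le\ep$. Hence $r=-a'/a$ satisfies
\[
r'=r^2-cr-\nu_0-\theta\quad\text{on }\R .
\]
Since $r$ does not blow up in either direction, $K=\sup|r|$ is finite. For large $z$, a level that is not a root of $\lambda^2-c\lambda-\nu_0$ can be crossed by $r$ in one direction only. So $r$ converges, and its limit $\lambda$ is a root.

Let $M(z)=\sup_\zeta e^{-K|\zeta-z|}m(\zeta)$. By (F1), $\|w(\cdot,\zeta)\|_{C^1}\le CM(\zeta)$. Interpolating between $C^1(\overline\Omega)$ and $L^1(\psi_0\,dy)$, we obtain for every $\eta>0$
\[
m(\zeta)\le\eta M(\zeta)+C_\eta a(\zeta)\le e^{K|\zeta-z|}\big(\eta M(z)+C_\eta a(z)\big).
\]
Taking $\eta=1/2$ gives $m\le M\le Ca$. The quotients in \eqref{blow} are therefore precompact. Any limit solves \eqref{lin} with $q=f_u(0,y)$, is bounded by $Ce^{-\lambda z}$ on all of $\Sigma$, and has $\psi_0$-component $e^{-\lambda z}$. For $j\ge1$ its $\psi_j$-component is a combination of $e^{-\lambda_\pm(\nu_j)z}$. This component vanishes, because $\lambda_-(\nu_j)<\lambda<\lambda_+(\nu_j)$. Thus \eqref{blow} holds.

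Finally, $g=e^{cz/2}a$ solves $g''=(\beta^2+\theta)g$ with $\beta^2=c^2/4+\nu_0$. If $\int^\infty z|\theta|\,dz<\infty$, this equation has two solutions asymptotic to $e^{\pm\beta z}$ when $\beta>0$, and to $1$ and $z$ when $\beta=0$ \cite[Section XI.9]{Ha}. Together with \eqref{blow} and (F2), this proves the last claim.
\end{proof}

The second lemma is needed only in the degenerate case $\nu_0=0$.

\begin{lemma}\label{l:deg}
Let $\nu_0=0$. Then either $w$ decays exponentially as $z\to+\infty$, or $w$ has a constant strict sign for all large $z$.
\end{lemma}

\begin{proof}
Fix $0<\kappa<\min\{c,-\lambda_-(\nu_1)\}$. Expanding in the $\psi_j$ shows that every solution of \eqref{lin} with $q=f_u(0,y)$ that is bounded by $e^{\kappa|z|}$ is a constant multiple of $\psi_0$.

Suppose that $w$ does not decay exponentially, and let $z_j\to+\infty$. Let $\zeta_j$ maximize $\zeta\mapsto e^{-\kappa|\zeta-z_j|}m(\zeta)$. If $\zeta_j$ were bounded above along a subsequence, the maximum would be $O(e^{-\kappa z_j})$. This would give $m(\zeta)\le Ce^{-\kappa\zeta}$ for all $\zeta$, so in fact $\zeta_j\to+\infty$.

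By maximality, $m(\zeta_j+z)\le e^{\kappa|z|}m(\zeta_j)$. Along a subsequence, therefore,
\[
w(y,\zeta_j+z)/m(\zeta_j)\to\pm\psi_0(y)/\|\psi_0\|_\infty\quad\text{in }C^1_{\rm loc}(\overline\Sigma).
\]
It follows that $|\zeta_j-z_j|<1$ eventually. Otherwise, moving $\zeta_j$ one unit towards $z_j$ would multiply the maximized quantity by $e^\kappa+o(1)$. Hence $\pm w(\cdot,z_j)\gg0$ along this subsequence. Since $(z_j)$ was arbitrary, $w$ has no zero in $\Omega\times(R,\infty)$ for large $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:far}]
Lemma \ref{l:pos} applies to a front $u$ with $q=f(u,y)/u$, and $\lambda\ge0$ because $u\to0$.

If $\lambda>0$, then $u$ and $\ep$ decay exponentially. By (F1) applied to $u_z$, the $z$-derivatives in \eqref{blow} also converge in $C^1_{\rm loc}$. So $u_z/u\to-\lambda$ uniformly. If $\lambda=0$, then $\nu_0=0$ and $u$ does not decay exponentially. Then neither does $u_z$. By Lemma \ref{l:deg}, $u_z$ eventually has a strict sign, which must be negative. This proves (i).

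If both fronts have $\lambda>0$, then $u(y,z)/\tilde u(y,z+\tau)$ converges uniformly to $0$ for all $\tau$, to $\infty$ for all $\tau$, or to $Be^{\lambda\tau}$ with $B>0$. This gives (ii). Otherwise $\nu_0=0$, and Lemma \ref{l:deg} applies to each difference. If the differences for two values $\tau\ne\tau'$ decayed exponentially, so would $\tilde u(y,z+\tau)-\tilde u(y,z+\tau')$. By telescoping, so would $\tilde u$, and then $u$. This contradicts $\lambda=0$ for one of them.
\end{proof}

\section{Monotonicity and uniqueness for a given limit}\label{s:mono}

\begin{proof}[Proof of Theorem \ref{t:rigid}(i)]
\emph{Step 1: a lower bound.} We claim that for every $R$ there is $\delta>0$ such that
\begin{equation}\label{lower}
u\ge\delta\psi_0\quad\text{for }z\le R .
\end{equation}
If not, there are $z_j\to-\infty$ such that $u(\cdot,z_j)\ge\psi_0/j$ fails. By (F3), a subsequence of $u(\cdot,z_j)$ converges in $C^1$ to an equilibrium $p$ with $E[p]=-H(-\infty)<0$. Then $p\gg0$, which contradicts the choice of $z_j$.

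\emph{Step 2: moving planes.} Put
\[
w_\mu(y,z)=u(y,z)-u(y,2\mu-z),\qquad z\le\mu .
\]
Choose $R$ such that $u_z<0$ for $z\ge R$. For large $\mu$ we have $w_\mu\ge0$. For $R\le z\le\mu$ this follows from monotonicity, and for $z\le R$ from \eqref{lower} and the decay of $u$ in $C^1(\overline\Omega)$.

Let $\mu^*$ be the infimum of all $\mu$ such that $w_{\mu'}\ge0$ for every $\mu'\ge\mu$, and suppose $\mu^*>-\infty$. Then $w_{\mu^*}\ge0$, and $u_z\le0$ for $z\ge\mu^*$. Since $c>0$, for some bounded $q$ we have
\[
(\Delta+c\partial_z+q)w_{\mu^*}=2c\,u_z(y,2\mu^*-z)\le0\quad\text{for }z<\mu^* .
\]
By \eqref{lower}, $w_{\mu^*}\not\equiv0$. So (F2) gives $w_{\mu^*}(\cdot,z)\gg0$ locally uniformly for $z<\mu^*$, and $-u_z(\cdot,\mu^*)\gg0$. As $u_z(\cdot,z)$ is continuous with values in $C^1(\overline\Omega)$, there is $\ep>0$ such that $u_z\le0$ for $z\ge\mu^*-\ep$.

Take $L$ large, and then $\mu<\mu^*$ close to $\mu^*$. We have $w_\mu\ge0$ on each of three ranges:
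\begin{itemize}
\item for $z\le-L$, by \eqref{lower} and the decay of $u$;
\item for $-L\le z\le\mu^*-\ep$, because $|w_\mu-w_{\mu^*}|\le C|\mu-\mu^*|\psi_0$;
\item for $\mu^*-\ep\le z\le\mu$, by monotonicity.
\end{itemize}
This contradicts the definition of $\mu^*$. Hence $u_z\le0$ in $\Sigma$, and $u_z<0$ by (F2).

\emph{Step 3: the limit.} By monotonicity and (F3), $u(\cdot,z)$ converges to some $v\in\Eq$ with $E[v]<0$. Let $\psi>0$ be the principal eigenfunction for $\nu(v)$, and let $b(z)=\int_\Omega(v-u)\psi\,dy$. Then $b>0$, $b'>0$, and
\[
(e^{cz}b')'=e^{cz}\big(\nu(v)+o(1)\big)b\quad\text{as }z\to-\infty .
\]
The positive function $e^{cz}b'$ tends to zero at $-\infty$, so it cannot be decreasing near $-\infty$. Therefore $\nu(v)\ge0$.
\end{proof}

Next we show that an ordering far ahead extends to the whole cylinder.

\begin{lemma}\label{l:comp}
Let $u,\tilde u$ be fronts with the same speed and with limits $v\ge\tilde v$. If $u\ge\tilde u$ for $z\ge R$, then $u\ge\tilde u$ in $\Sigma$.
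\end{lemma}

\begin{proof}
For $\tau\ge0$ let $w_\tau(y,z)=u(y,z)-\tilde u(y,z+\tau)$. It solves \eqref{lin}, and it is non-negative for $z\ge R$. Choose $L>-R$ so that
\[
f_u(s,y)\le f_u(v,y)+c^2/8\quad\text{for }u(y,-L)\le s\le v(y).
\]

Suppose that $w_\tau\ge0$ for $-L\le z\le R$. Its negative part $h$ then vanishes for $z\ge-L$ and belongs to $H^1_c$. Where $h>0$ we have $u<\tilde u(\cdot,\cdot+\tau)\le v$, and so $q\le f_u(v,y)+c^2/8$. Testing \eqref{lin} with $e^{cz}h$ and using \eqref{poincare}, we find
\[
0=\int_\Sigma e^{cz}\big(|\nabla h|^2-qh^2\big)dx\ge\Big(\frac{c^2}8+\nu(v)\Big)\|h\|_c^2 .
\]
Since $\nu(v)\ge0$, it follows that $w_\tau\ge0$ in $\Sigma$.

The supposition holds for large $\tau$. Let $\tau^*\ge0$ be the smallest $\tau\geq 0$ for which $w_\tau\ge0$ in $\Sigma$. If $\tau^*>0$, then $w_{\tau^*}>0$ for $z\ge R$ by strict monotonicity. So $w_{\tau^*}\ge\delta\psi_0$ for $-L\le z\le R$, and the supposition holds for slightly smaller $\tau$. This contradiction shows that $\tau^*=0$.
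\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}(ii)]
Let $T_\pm$ be the set of $\tau\in\R$ for which $\pm(u-\tilde u(\cdot,\cdot+\tau))\ge0$ in $\Sigma$. By Proposition \ref{p:far}(ii) and Lemma \ref{l:comp}, these two closed sets cover all but at most one point of $\R$. Hence they cover $\R$. Neither equals $\R$, since the translates of $\tilde u$ tend to $0$ and to $v$, while $0<u<v$. By connectedness, $T_+\cap T_-\ne\emptyset$.
\end{proof}

\section{Variational setting}\label{s:var}

Let $U$ be any solution of \eqref{trav}, possibly an equilibrium. For $h\in H^1_c$ with $0\le U+h\le1$, we use the relative energy (cf.\ \cite{GMN})
\[
\Psi_c^U[h]=\int_\Sigma e^{cz}\Big(\tfrac12|\nabla h|^2-\int_0^h\big(f(U+s,y)-f(U,y)\big)ds\Big)dx .
\]
If $p\in\Eq$ and $g(y,z)=h(y,z/c)$, then
\begin{equation}\label{scale}
c\,\Psi_c^p[h]=\frac{c^2}2\int_\Sigma e^zg_z^2\,dx+\int_\R e^z\big(E[p+g(\cdot,z)]-E[p]\big)dz .
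\end{equation}
Comparing with \eqref{speed}, we see that
\begin{equation}\label{sign}
\Psi_c^p\ge0\ \text{ on }\A_c(p,v)\quad\Longleftrightarrow\quad c\ge c(p,v).
\end{equation}
By density, it suffices to test compactly supported $h$ in \eqref{sign}. For $c\ge c(p,v)$, \eqref{scale} and \eqref{poincare} give
\begin{equation}\label{coer}
\Psi_c^p[h]\ge\frac{c^2-c(p,v)^2}8\|h\|_c^2,\qquad h\in\A_c(p,v).
\end{equation}
If $v\in\Eq$, then (H2) gives $2\Psi_c^p[h]\ge(c^2/4+\nu(v)-C\|v-p\|_\infty^\gamma)\|h\|_c^2$ on $\A_c(p,v)$. Hence
\begin{equation}\label{small}
c(p,v)^2\le C\|v-p\|_\infty^\gamma\quad\text{if }\nu(v)\ge0 .
\end{equation}

The following identity will be used several times.

\begin{lemma}\label{l:split}
Let $U,W$ solve \eqref{trav}, and let $h,\eta\in H^1_c$ be such that $U+h$ and $U+h+\eta$ take values in $[0,1]$. If $U+h=W$ a.e.\ on $\{\eta\ne0\}$, then
\[
\Psi_c^U[h+\eta]=\Psi_c^U[h]+\Psi_c^W[\eta].
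\]
\end{lemma}

\begin{proof}
We have $\nabla h=\nabla(W-U)$ a.e.\ on $\{\eta\ne0\}$, and $\nabla\eta=0$ a.e.\ elsewhere. Test the equation for $W-U$ with $e^{cz}\eta$ times a cutoff in $z$. The cutoff can be removed because $h,\eta\in H^1_c$, and we obtain
\[
\int_\Sigma e^{cz}\nabla h\cdot\nabla\eta\,dx=\int_\Sigma e^{cz}\big(f(W,y)-f(U,y)\big)\eta\,dx .
\]
Inserting this into $\Psi_c^U[h+\eta]-\Psi_c^U[h]$ gives $\Psi_c^W[\eta]$.
\end{proof}

As a first application,
\begin{equation}\label{ceiling}
c(p,1)=c(p,\bar v)\quad\text{for all }p\in\Eq .
\end{equation}
Indeed, by (F4), $\bar v$ minimizes $E$ between $\bar v$ and $1$, so $\Psi_c^{\bar v}\ge0$ on $\A_c(\bar v,1)$. By Lemma \ref{l:split}, replacing $h$ with $\min\{h,\bar v-p\}$ therefore does not increase $\Psi_c^p$.

The next proposition contains the necessity of (C1) and (C2).

\begin{proposition}\label{p:nec}
Let $u$ be a front with speed $c$ and limit $v$.
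\begin{enumerate}
\item[(i)] $c\ge c(0,v)$.
\item[(ii)] If $0<p\in\Eq$ and $v>p$ somewhere in $\Omega$, then $\Psi_c^p[(u-p)_+]<0$. In particular, (C1) holds.
\item[(iii)] If $u\in H^1_c$, then $c=c(0,v)$. If (U$_0$) fails, then $u\in H^1_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u_s(y,z)=u(y,z-s)$. This family is increasing and uniformly Lipschitz in $s$.

(i) Let $h\in\A_c(0,v)$ have compact support, and put $h_s=\min\{h,u_s\}$. For $s<t$ we have $h_s=u_s$ wherever $h_t\ne h_s$, and $0\le h_t-h_s\le C(t-s)$. By Lemma \ref{l:split},
\[
\Psi_c^0[h_t]-\Psi_c^0[h_s]=\Psi_c^{u_s}[h_t-h_s]\ge-C\|h_t-h_s\|_c^2\ge-C'(t-s)^2 .
\]
Summing over finer and finer partitions shows that $s\mapsto\Psi_c^0[h_s]$ is non-decreasing. In $H^1_c$ we have $h_s\to0$ as $s\to-\infty$ and $h_s\to h$ as $s\to+\infty$. Hence $\Psi_c^0[h]\ge0$, and \eqref{sign} applies.

(ii) Now put $h_s=(u_s-p)_+$ and $h=h_0$. These functions vanish for large $z$, since $p\gg0$, and $\Psi_c^p[h_s]=e^{cs}\Psi_c^p[h]$. Let $0<s<1$ and $\eta=h-h_s$. Then $|\eta|\le Cs$, and $p+h_s=u_s$ wherever $\eta\ne0$. By Lemma \ref{l:split},
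\[
(1-e^{cs})\Psi_c^p[h]=\Psi_c^{u_s}[\eta]\ge\frac12\int_\Sigma e^{cz}\eta_z^2\,dx-Cs^2 .
\]
For $y$ in the non-empty open set $D=\{v>p\}$, define $\zeta(y)$ by $u(y,\zeta(y))=p(y)$. For $\zeta(y)<z<\zeta(y)+s$ we have $\eta=p-u_s$. Dividing by $s$ and letting $s\to0$, we get from Fatou's lemma
\[
-c\,\Psi_c^p[h]\ge\frac12\int_De^{c\zeta(y)}u_z^2(y,\zeta(y))\,dy>0 .
\]
If $p<v$, then $h\in\A_c(p,v)$, and so $c<c(p,v)$ by \eqref{sign}.

(iii) If $u\in H^1_c$, then $e^{cz}H$ and its derivative are integrable. By \eqref{ham},
\[
\Psi_c^0[u]=\int_\R e^{cz}\Big(\int_\Omega u_z^2\,dy-H\Big)dz=-\frac1c\int_\R(e^{cz}H)'\,dz=0 .
\]
Together with (i) and \eqref{coer}, this gives $c=c(0,v)$.

If (U$_0$) fails, then $E[u(\cdot,z)]\ge0$ for large $z$, so $H\le-H'/(2c)$ there. Hence
\[
c\int_z^\infty\!\!\int_\Omega u_z^2\,dy\,d\zeta=H(z)\le Ce^{-2cz}.
\]
Summing over unit intervals gives $\|u(\cdot,z)\|_{L^2(\Omega)}\le Ce^{-cz}$. By (F1), $u\in H^1_c$.
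\end{proof}

\section{Existence of fronts with a given limit}\label{s:exist}

We construct fronts as limits of minimizers on half-cylinders. The limit of the resulting front inherits a minimality property, which allows us to identify it.

\begin{proposition}\label{p:exist}
Let $c>0$ and $0<v\in\Eq$. Assume one of the following:
\begin{enumerate}
\item[(a)] $c\ge c(0,v)$, (U$_0$) holds, and $0$ is isolated in $\{p\in\Eq:p\le v\}$;
\item[(b)] $c=c(0,v)$ and $\nu_0\ge0$.
\end{enumerate}
Then there is a front with speed $c$ whose limit $p$ satisfies $p\le v$ and $c(p,v)\le c$.
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} In case (a), let $c_j=c$ and choose $\phi_j$ with $0\le\phi_j\le\min\{v,\psi_0/j\}$ and $E[\phi_j]<0$. In case (b), let $c/2\le c_j<c$ with $c_j\to c$, and let $\phi_j=0$. By the direct method, there is a minimizer $u_j$ of
\[
J_j[u]=\int_{-\infty}^0\int_\Omega e^{c_jz}\Big(\tfrac12|\nabla u|^2+V(u,y)\Big)dy\,dz
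\]
among functions with $0\le u\le v$ and $u(\cdot,0)=\phi_j$. By (F4), it solves \eqref{trav} with speed $c_j$ for $z<0$. Moreover, $J_j[u_j]<0$. In case (a) this is seen by testing with $\phi_j$. In case (b) we test with a translate of a compactly supported function given by \eqref{sign}.

Let $m_j(z)=\|u_j(\cdot,z)\|_\infty$. Comparison with $\|\phi_j\|_\infty+C(1-e^{c_jz})$ for $-1<z<0$ gives
\begin{equation}\label{barrier}
m_j(z)\le\|\phi_j\|_\infty+C|z| .
\end{equation}
Let $u_\infty$ be a subsequential limit of $u_j$ in $C^1_{\rm loc}$ for $z<0$, extended by zero to $z\geq 0$. By \eqref{barrier} and Fatou's lemma, $u_\infty\in\A_c(0,v)$ and $\Psi_c^0[u_\infty]\le0$. Since $c\ge c(0,v)$, the function $u_\infty$ minimizes $\Psi_c^0$ on $\A_c(0,v)$. It therefore solves \eqref{trav} in all of $\Sigma$, and it vanishes by (F2). With \eqref{barrier}, this shows that $m_j\to0$ uniformly on $[-R,0)$ for every $R$.

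\emph{Step 2: passage to a front.} We first find $\delta>0$ such that $\sup m_j>\delta$ for all $j$.

In case (a), take $\delta$ smaller than the sup norm of every non-zero equilibrium below $v$. Since $J_j[u_j]<0$, we have $E[u_j(\cdot,z)]<0$, and hence $H(z)>0$, at some $z<0$. By (F3), $u_j$ accumulates at $-\infty$ on an equilibrium of negative energy. So $\sup m_j>\delta$.

In case (b), take $\delta$ such that $f_u(s,y)\le f_u(0,y)+c^2/32$ for $s\le\delta$, and extend $u_j$ by zero. By \eqref{poincare} and $\nu_0\ge0$,
\begin{equation}\label{weight}
0>J_j[u_j]\ge\frac{c^2}{64}\|u_j\|_{c_j}^2-C\int_{\{u_j>\delta\}}e^{c_jz}\,dx .
\end{equation}
Again $\sup m_j>\delta$.

For large $j$, let $z_j$ be the largest $z<0$ with $m_j(z)=\delta$. By Step 1, $z_j\to-\infty$. A subsequence of $u_j(y,z+z_j)$ converges in $C^1_{\rm loc}(\overline\Sigma)$ to a solution $u$ of \eqref{trav} such that
\[
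0\le u\le v,\qquad\|u(\cdot,0)\|_\infty=\delta,\qquad u\le\delta\ \text{ for }z\ge0 .
\]
In case (a), $u\to0$ as $z\to+\infty$ by (F3) and the choice of $\delta$. In case (b), \eqref{weight} bounds the translates uniformly in $L^2_{c_j}$. So $u\in L^2_c$, and $u\to0$ by (F1). In both cases $u$ is a front, and its limit satisfies $p\le v$.

\emph{Step 3: minimality of the limit.} By a diagonal argument, suitable translates $W_j$ of $u_j$, whose domains exhaust $\Sigma$, converge to $p$ in $C^1_{\rm loc}(\overline\Sigma)$. Let $h\in\A_c(p,v)$ have compact support, and put $h_j=\min\{h,v-W_j\}$. For large $j$, the minimality of $u_j$ and its Euler--Lagrange equation give $\Psi_{c_j}^{W_j}[h_j]\ge0$. Since $h_j\to h$ in $H^1$, we obtain $\Psi_c^p[h]\ge0$. By \eqref{sign}, $c(p,v)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Necessity was proved in Proposition \ref{p:nec}. Assume (C1) and (C2). If $\nu_0<0$, then (a) holds. If $\nu_0\ge0$ and $c=c(0,v)$, then (b) holds.

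In the remaining case $c>c(0,v)$, so (U$_0$) holds by (C2). Let $0<p<v$ be an equilibrium. For $h\in\A_c(p,v)\subset\A_c(0,v)$, (H2) and \eqref{coer} give
\[
\Psi_c^p[h]\ge\Psi_c^0[h]-C\|p\|_\infty^\gamma\|h\|_c^2\ge\Big(\frac{c^2-c(0,v)^2}8-C\|p\|_\infty^\gamma\Big)\|h\|_c^2 .
\]
By (C1) and \eqref{sign}, the last coefficient is negative. So $\|p\|_\infty$ is bounded away from zero, and (a) holds.

In all cases Proposition \ref{p:exist} gives a front with limit $0<p\le v$ and $c(p,v)\le c$. Condition (C1) forces $p=v$.
\end{proof}

\section{Multiplicity and global uniqueness}\label{s:count}

\begin{proof}[Proof of Theorem \ref{t:rigid}(iii)]
Suppose that there are infinitely many distinct limits $p_j$ of fronts with speeds at least $\underline c$. We may assume that $p_j\to p$ in $\Eq$, and then $\nu(p)\ge0$. The difference $p_j-p_{j+1}$ lies in the kernel of an operator $-\Delta_y-q_j$, where $q_j\to f_u(p,y)$ uniformly. The second eigenvalue of this operator is positive for large $j$. So $p_j-p_{j+1}$ is a principal eigenfunction, and the two equilibria are ordered. By (C1) and \eqref{small},
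\[
\underline c^2\le C\|p_j-p_{j+1}\|_\infty^\gamma\to0 ,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
We first prove \eqref{count}. In view of Theorems \ref{t:rigid} and \ref{t:exist}, we only need to show that a front with speed $c$ and limit $v$ satisfies $c<c_+(v)$. By (C1) and \eqref{small}, the equilibria $0<p<v$ stay away from $v$. They also lie above $v_1$, so they form a compact set. On this set $c(\cdot,v)$ is lower semicontinuous. Indeed, if $p_j\to p$, $c'>0$, and $h\in\A_{c'}(p,v)$ has compact support, then
\[
\Psi_{c'}^{p_j}[\min\{h,v-p_j\}]\to\Psi_{c'}^p[h],
\]
and we can use \eqref{sign}. So the infimum $c_+(v)$ is attained unless the set is empty, and (C1) gives $c<c_+(v)$.

By Lemma \ref{l:pos}, all fronts have speeds $c\ge c_0$. Hence only finitely many of the intervals are non-empty, by Theorem \ref{t:rigid}(iii).

(i) The interval for $v_1$ is $[c_1^*,\infty)$; in particular $c_1^*\ge c_0$. Every other positive equilibrium $v$ satisfies $c(0,v)\ge c_1^*$ and $c_+(v)\le c(v_1,v)\le c^\dag$.

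(iii) Let $c\ge c^*=c(0,\bar v)$. Proposition \ref{p:exist} gives a front whose limit $p$ satisfies $c(p,\bar v)\le c$. Let $u$ be any front with speed $c$ and limit $v$. Then $(u-p)_+\in\A_c(p,\bar v)$, so $\Psi_c^p[(u-p)_+]\ge0$. By Proposition \ref{p:nec}(ii), $v\le p$.

The minimizer $\bar u$ of \cite[Theorem 1]{GMN} is a front with $\Psi_c^{\bar u}[h]\ge0$ for all compactly supported admissible $h$. Applying Step 3 of Proposition \ref{p:exist} to its translates, we find that its limit $\tilde p$ also satisfies $c(\tilde p,\bar v)\le c$. So $\tilde p$ is the largest limit as well, and $\tilde p=p$.

(ii) Let $c^*\le c<c^\dag$. The limit $p$ just constructed satisfies $c(p,\bar v)\le c<c(v_1,\bar v)$, by \eqref{ceiling}. Hence $p\ne v_1$. Since $c\ge c_1^*$, there is also a front with limit $v_1$, and $N(c)\ge2$.

It remains to prove that $c^*<c^\dag$. Let $c_1^*<c<c^\dag$ and $h\in\A_c(0,\bar v)$. Put $g=\min\{h,v_1\}$ and $\eta=h-g$. Then $0\le\eta\le Kg$, where $K=\sup(\bar v/v_1)<\infty$. Apply \eqref{scale} to $\Psi_c^{v_1}[\eta]$ and call the last integral $B$. By the definition of $c^\dag$, the preceding term is at least $-(c/c^\dag)^2B$. Also $B\ge-Cc\|\eta\|_c^2$. Therefore
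\[
\Psi_c^{v_1}[\eta]\ge-C\big(1-(c/c^\dag)^2\big)\|\eta\|_c^2 .
\]
By Lemma \ref{l:split} and \eqref{coer},
\[
\Psi_c^0[h]=\Psi_c^0[g]+\Psi_c^{v_1}[\eta]\ge\Big(\frac{c^2-(c_1^*)^2}8-CK^2\big(1-(c/c^\dag)^2\big)\Big)\|g\|_c^2 .
\]
The coefficient is positive when $c$ is close to $c^\dag$. For such $c$ we obtain $c^*\le c<c^\dag$.
\end{proof}

\paragraph{Example.}
Consider the one-dimensional example of \cite[Section 6]{GMN}, in which $f(u)=u(1-2u)$ on $[0,\frac12]$ and $f(u)=(2u-1)(1-u)(40u-21)$ on $[\frac12,1]$. It is shown there that $c_1^*=c^*=2$ and $c^\dag=9/\sqrt{10}\approx2.85$, and uniqueness is obtained for $c>c^\sharp\approx5.04$. The equilibrium $21/40$ is unstable, so it is not the limit of a front. Theorem \ref{t:count} thus gives
\[
N(c)=\begin{cases}0,&c<2,\\ 2,&2\le c<9/\sqrt{10},\\ 1,&c\ge9/\sqrt{10}.\end{cases}
\]

\section{Convergence to supercritical fronts}\label{s:conv}

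In this section (U) holds and $c>c^*$, so that $0<\lambda_-<c/2<\lambda_+$. We work in the moving frame, where
\begin{equation}\label{moving}
u_t=\Delta u+cu_z+f(u,y).
\end{equation}
By Proposition \ref{p:nec}(iii), no front with speed $c$ lies in $H^1_c$. By Lemma \ref{l:pos}, all of them decay at the rate $\lambda_-$. Let $U_1,\dots,U_N$ be these fronts, translated so that $e^{\lambda_-z}U_i/\psi_0\to1$. Let $U_1$ have the limit $v_1$, and let $U_N$ have the largest limit. Applying Lemma \ref{l:comp} to arbitrarily small translates gives $U_1\le U_i\le U_N$.

We first treat perturbations of finite energy, using a short form of the coercivity argument of \cite[Section 4]{GMN}.

\begin{lemma}\label{l:flow}
Let $U$ be a front with speed $c$, and let $u$ solve \eqref{moving} with $u(\cdot,0)-U\in L^2_c$. Then
\begin{equation}\label{diss}
\frac d{dt}\Psi_c^U[u-U]=-\|u_t\|_c^2\quad\text{for }t>0 ,
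\end{equation}
and $\|u-U\|_c$ is bounded for $t\ge1$. Every limit point of $u(\cdot,t)$ in $C^1_{\rm loc}(\overline\Sigma)$ as $t\to\infty$ is a front $W$ with $W/U\to1$ as $z\to+\infty$.
\end{lemma}

\begin{proof}
The operator $\Delta+c\partial_z$ is self-adjoint in $L^2_c$, and $h\mapsto f(U+h,y)-f(U,y)$ is Lipschitz in $L^2_c$. So $h=u-U$ follows the gradient flow of $\Psi_c^U$, which gives \eqref{diss} (cf.\ \cite[Proposition 7.1]{GMN}).

By (H2), $|f_u(U+s,y)-f_u(s_+,y)|\le CU^\gamma$ for $-U\le s\le1-U$. We use \eqref{coer} for the positive part of $h$, and \eqref{poincare} with $c_0\le c^*$ for its negative part. This yields
\[
\Psi_c^U[h]\ge\frac{c^2-(c^*)^2}8\|h\|_c^2-C\int_\Sigma e^{cz}U^\gamma h^2\,dx\ge\frac{c^2-(c^*)^2}{16}\|h\|_c^2-C' ,
\]
where the last step uses $|h|\le1$ and the decay of $U$. Hence $\|h\|_c$ is bounded and $\int_1^\infty\|u_t\|_c^2\,dt<\infty$. Every limit point $W$ therefore solves \eqref{trav} and satisfies $W-U\in L^2_c$. By (F1), $W-U=O(e^{-cz/2})$ in $C^1(\overline\Omega)$, and $c/2>\lambda_-$.
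\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
After a translation we may assume $A=1$. Let $u$ be the solution in the moving frame, and let $\omega$ be its set of limit points in $C^1_{\rm loc}(\overline\Sigma)$ as $t\to\infty$. By parabolic estimates, $\omega$ is compact and connected, and each of its elements lies on an entire orbit in $\omega$.

\emph{Step 1: trapping.} For each $\eta>0$ we have
\[
|u_0-U_1|\le\eta e^{-\lambda_-z}+C_\eta e^{-(\lambda_-+1)z}.
\]
By comparison for the linear equation satisfied by $u-U_1$, this bound persists for $t\le1$, up to a factor independent of $\eta$. Parabolic estimates then give $u(\cdot,z,1)-U_1(\cdot,z)=o(e^{-\lambda_-z})$ in $C^1(\overline\Omega)$. So for each $\ep>0$ the functions
\[
\min\{u(y,z,1),U_1(y,z+\ep)\}\quad\text{and}\quad\max\{u(y,z,1),U_1(y,z-\ep)\}
\]
agree with translates of $U_1$ for large $z$. Lemma \ref{l:flow} applies to the solutions with these data, and $u$ lies between them. It follows that
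\[
U_1(y,z+\ep)\le W\le U_N(y,z-\ep)\quad\text{for all }W\in\omega .
\]
Letting $\ep\to0$, we get $U_1\le W\le U_N$. The $L^2_c$ bound in Lemma \ref{l:flow} and the uniform gradient bounds also show that $u\to0$ as $z\to+\infty$, uniformly for $t\ge2$. It therefore suffices to prove that $\omega$ is a single $U_i$. This is now clear if $N=1$, so let $N\geq 2$.

\emph{Step 2: a Lyapunov function on $\omega$.} The difference $U_N-U_1$ is a positive solution of \eqref{lin} and is $o(e^{-\lambda_-z})$. By Lemma \ref{l:pos} it is $O(e^{-\lambda_+z})$. Parabolic estimates along entire orbits then give
\[
|W-U_1|+|\nabla(W-U_1)|\le C\min\{1,e^{-\lambda_+z}\}\quad\text{for all }W\in\omega .
\]
Since $2\lambda_+>c$, the function $\mathcal L(W)=\Psi_c^{U_1}[W-U_1]$ is continuous on $\omega$. By \eqref{diss}, it decreases strictly along every orbit in $\omega$, except at stationary points. These are among the $U_i$.

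\emph{Step 3: conclusion.} We finish with a standard argument for limit sets carrying a Lyapunov function (cf.\ \cite[Proposition 6.4]{B}). Extend $\mathcal L$ continuously to the compact closure of $\{u(\cdot,t):t\ge2\}$. Then $\ell(t)=\mathcal L(u(\cdot,t))$ is uniformly continuous.

Suppose that $\min_\omega\mathcal L<\max_\omega\mathcal L$. Choose $\beta$ strictly between these values and different from all $\Psi_c^{U_1}[U_i-U_1]$. There are $s_j\to\infty$ and $t_j>s_j$ such that
\[
\ell(s_j)\to\min_\omega\mathcal L,\qquad\ell<\beta\ \text{ on }[s_j,t_j),\qquad\ell(t_j)=\beta .
\]
By uniform continuity, $\liminf(t_j-s_j)>0$. A subsequence of $u(\cdot,t_j+t)$ converges to an orbit $W(t)$ in $\omega$ with $\mathcal L(W(0))=\beta$ and $\mathcal L(W(t))\le\beta$ for small $t<0$. By Step 2, $W(0)$ is one of the $U_i$, contrary to the choice of $\beta$.

So $\mathcal L$ is constant on $\omega$, and $\omega\subset\{U_1,\dots,U_N\}$. Being connected, $\omega$ is a single point.
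\end{proof}

\end{document}
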